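\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Extremal decomposition with free poles]
{Extremal decomposition with free poles: a honeycomb theorem for conformal radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $B_1,\dots,B_n$ be pairwise disjoint simply connected domains on a closed
surface of constant curvature, and let $a_k\in B_k$ be arbitrary points. We
estimate the product of the conformal radii of the domains at these points in
terms of the area and the Euler characteristic of the surface. Equality holds
exactly for the decompositions dual to triangulations by congruent equilateral
triangles. In particular, the hexagonal honeycomb is extremal in the plane,
and the dodecahedral decomposition is extremal for twelve domains on the sphere.
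We apply this to the classical problem of Lavrentiev and Goluzin on the supremum
$J_n$ of the M\"obius invariant
$$\prod_{k=1}^n r(B_k,a_k)\prod_{k<l}|a_k-a_l|^{-2/(n-1)} ,$$
and solve it asymptotically: $J_n\le (c/n)^{n/2}$ for every $n\ge3$, and
$nJ_n^{2/n}\to c$, where
$c=e\,\Gamma(4/3)\Gamma(5/6)^2/(\Gamma(2/3)\Gamma(7/6)^2)=2.6538\ldots$
\end{abstract}

\maketitle

\section{Introduction and formulation of the results}

The oldest question in the theory of extremal decomposition asks how large the
product of the conformal radii $r(B_k,a_k)$ of pairwise disjoint simply
connected domains $B_1,\dots,B_n$ can be (see \cite{g,kuz2,d}). If the poles
$a_k\in B_k$ move freely along a circle, the answer is known for all $n$. By a
theorem of Dubinin (see \cite{d}), the extremal domains are $n$ equal angles.
This is the result from which Dubinin and Vuorinen \cite{dv} derived their
sharp inequality for harmonic measure.

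Much less is known when the poles are free in both dimensions. On the Riemann
sphere the problem is then to find the supremum $J_n$ of the M\"obius invariant
$$
J=\prod_{k=1}^n r(B_k,a_k)\prod_{1\le k<l\le n}|a_k-a_l|^{-2/(n-1)}\,.
$$
Lavrentiev showed that $J_2=1$ and Goluzin that $J_3=64/(81\sqrt3)$, see
\cite{g}. Kuz'mina \cite{kuz1} and Fedorov \cite{f} found
$J_4=9\cdot4^{-8/3}$. For general $n$, the best estimate known to us is the
inequality $J_n\le(n-1)^{-n/4}$ of Bakhtin and Zabolotnii \cite{bz}. Here we
determine the asymptotic behaviour of $J_n$, by means of a sharp inequality for
free poles on surfaces of constant curvature.

Let $X$ be a closed connected oriented surface of constant curvature
$\kappa\in\{1,0,-1\}$, with area $|X|$ and Euler characteristic $\chi$, and let
$a_1,\dots,a_n$ be distinct points of $X$. If $\kappa=0$, we allow the metric
to have a conical point of total angle $2\pi b_k>0$ at $a_k$. At a smooth point
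$b_k=1$. Let $B_k\ni a_k$ be pairwise disjoint simply connected domains on $X$,
and let $G_k$ be the Green function of $B_k$ with pole $a_k$, extended by zero
outside $B_k$. The conformal radius $R_k$ of $B_k$ at $a_k$, in the metric of
$X$, is defined by
$$
b_kG_k(z)=\log\frac{R_k}{\operatorname{dist}(z,a_k)}+o(1),\qquad z\to a_k\,.
$$
We put
$$
H(\theta)=\frac{\Gamma(\frac76+\theta)\,\Gamma(\frac56+\theta)\,\Gamma(1-\theta)^2}
{\Gamma(\frac76-\theta)\,\Gamma(\frac56-\theta)\,\Gamma(1+\theta)^2}\,,\qquad
h=H(1/6)=0.97628\ldots
$$

\begin{theorem}\label{th1}
Suppose that $n\ge4$ if $\kappa=1$, and let $b=b_1+\dots+b_n$. Then for
arbitrary poles and domains as above
\begin{equation}\label{main}
\prod_{k=1}^nR_k^{2b_k/b}\le\frac{2|X|}{\pi(b+n-\chi)}\,
H\Bigl(\frac{b}{6(n-\chi)}\Bigr)\,.
\end{equation}
Equality holds if and only if the poles are the vertices of a decomposition of
$X$ into congruent equilateral geodesic triangles, and the $B_k$ are the faces
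of the dual decomposition, obtained by joining the centres of adjacent triangles.
\end{theorem}

On the unit sphere (\ref{main}) reads
$$
\Bigl(\prod_{k=1}^nR_k\Bigr)^{2/n}\le\frac4{n-1}\,H\Bigl(\frac n{6(n-2)}\Bigr)\,.
$$
Equality occurs for $n=4,6,12$, with poles at the vertices of the regular
tetrahedron, octahedron and icosahedron. In genus three, equality occurs, for
example, for the $24$ regular heptagons on Klein's quartic. On a flat torus we
obtain
\begin{equation}\label{torus}
\Bigl(\prod_{k=1}^nR_k\Bigr)^{2/n}\le\frac{h\,|X|}{\pi n}\,,
\end{equation}
with equality only for tilings by equal regular hexagons. In particular, a
regular hexagon of area $A$ has conformal radius $\sqrt{hA/\pi}$ at its centre.

\begin{corollary}\label{cor}
Let $\Omega\subset\mathbb C$ be a bounded domain whose boundary has zero area.
Let $M_n$ be the supremum of $\bigl(\prod r(B_k,a_k)\bigr)^{1/n}$ over all systems of
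$n$ pairwise disjoint simply connected domains $B_k\subset\Omega$ and points
$a_k\in B_k$. Then $nM_n^2\to h|\Omega|/\pi$ as $n\to\infty$.
\end{corollary}

This is the counterpart for the conformal radius of Hales' honeycomb theorem
for the perimeter \cite{h}. For several other functionals, logarithmic capacity
among them, such statements were proved in \cite{bfvv} for convex cells. No
convexity is assumed here.

Applied to a flat metric with conical points, Theorem \ref{th1} leads to our
second result.

\begin{theorem}\label{th2}
For every $n\ge3$,
\begin{equation}\label{upper}
J_n\le\Bigl(\frac{eh}{n}\Bigr)^{n^2/(2n-2)}\,.
\end{equation}
Moreover,
\begin{equation}\label{asym}
\log J_n=\frac n2\log\frac{eh}{n}+O(n^{2/3}),\qquad n\to\infty\,.
\end{equation}
\end{theorem}

Thus the true exponent of $1/n$ is $n/2$, twice that in \cite{bz}, and the
constant $eh$ in (\ref{upper}) is best possible. The theorem does not give the
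exact value of $J_n$ for any individual $n$.

The proof of Theorem \ref{th1} cuts the surface along geodesics issuing from
the poles, as in Dubinin's separating transformation \cite{d}. The pieces are
the symmetric quadrilaterals attached to the edges of the Voronoi diagram of
the poles. This reduces the problem to reduced moduli of triangles. These
moduli, and the extremal property of the isosceles triangle, were used by
Solynin \cite{s} for Euclidean polygons; see \cite{bhs} for hyperbolic ones.
The combination of Voronoi cells with Euler's formula and Jensen's inequality
is due to L.~Fejes T\'oth \cite{ft}. In Theorem \ref{th2} the mutual distances
of the poles are brought in through Onofri's inequality \cite{o}.

\section{Proof of Theorem \ref{th1}}

If $\kappa=1$, we begin with a normalization. Up to a rotation, a M\"obius
transformation of the unit sphere is determined by a unit vector $\nu$ and a
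number $t\ge0$, and it multiplies $R_k$ by $(\cosh t-a_k\cdot\nu\,\sinh t)^{-1}$.
At most one pole can be close to $\nu$, so the product of these factors tends
to zero as $t\to\infty$, uniformly in $\nu$. We may therefore assume that no
M\"obius transformation increases $\prod R_k$. The poles then lie in no open
hemisphere, because otherwise all the factors would exceed $1$ for a suitable
$\nu$ and small $t>0$. Consequently every point of the sphere is within distance
$\pi/2$ of a pole.

We shall use the following standard description of the Voronoi diagram. It is
classical for the sphere and for the hyperbolic plane, from which it descends
to $X$. For flat surfaces with conical points see \cite[Sec.~2]{bs}. Let $E$ be
the set of points of $X$ that are joined to the set of poles by more than one
shortest segment. Then $E$ is a finite graph with geodesic edges, and all its
vertices have degree at least three. The set $X\setminus E$ consists of $n$
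open topological disks, each containing one pole. The shortest segments ending
on a given edge sweep out two geodesic triangles. They have this edge as their
common base, have their apexes at poles, and are mirror images of each other.
We call their union a \emph{kite}. The triangles have disjoint interiors and
cover $X$. By Euler's formula $E$ has at most $3(n-\chi)$ edges, so the number
$N$ of triangles is at most $6(n-\chi)$.

Let such a triangle $T$ have area $S$, apex angle $\pi\alpha$, and base angles
$\pi\beta$, $\pi\gamma$. We put
$$
\theta=\frac\alpha2\,,\qquad
\tau=\theta-\frac{\kappa S}{2\pi}=\frac{1-\beta-\gamma}2\,,
$$
and attach the index $T$ when necessary. We always have $\tau\ge0$. For
$\kappa=1$ this follows from the normalization, since $T$ lies in the closed
hemisphere centred at its apex, whence $S\le\pi\alpha$. Also $\alpha\le1$ and
$\theta+\tau<1$. The sum of $\theta_T$ over the triangles with apex $a_k$ is
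$b_k$. Together with the Gauss--Bonnet formula this gives
\begin{equation}\label{sums}
\sum_T\theta_T=b,\qquad\sum_T\tau_T=n-\chi,\qquad N\le6(n-\chi)\,.
\end{equation}

Let $\zeta=\xi+i\eta$ map $T$ conformally onto the half-strip $\xi>0$,
$0<\eta<\pi\alpha$, taking the apex to infinity and the base to the vertical
side. Define $R_T$ by the expansion $\xi=\log(R_T/d)+o(1)$, $d\to0$, where $d$
is the distance to the apex. Our first aim is the inequality
\begin{equation}\label{comp}
\sum_{k=1}^nb_k\log R_k\le\sum_T\theta_T\log R_T\,.
\end{equation}

By reflection, $\zeta$ maps the interior of the kite containing $T$ onto the
whole strip $0<\eta<\pi\alpha$. Each horizontal line of the strip corresponds
to a simple curve $\ell$ that joins two poles $a_k$, $a_l$ and crosses $E$
exactly once. We claim that the function $g=\sum b_kG_k$ vanishes somewhere on
$\ell$. This is clear if $k\ne l$. Suppose that $k=l$ and $g>0$ on $\ell$. Then
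$\ell$ is a Jordan curve in the simply connected domain $B_k$, and it bounds a
Jordan domain $W\subset B_k$. The vertices of $E$ in $W$, together with the
edges contained in $W$, form a nonempty finite graph all of whose degrees are
at least two. This graph contains a cycle, and the cycle encloses a component
of $X\setminus E$. Hence $W$ contains a pole. This is impossible, because the
only pole in $B_k$ lies on $\partial W$. The claim is proved.

For a triangle $T$ with apex $a_k$ and a small $\varepsilon>0$, put
$c_T=\log(R_k/R_T)$ and $t_T=\log(R_T/\varepsilon)$. Let $T'$ be the other half
of the kite, so that $t_{T'}=t_T$. As $\varepsilon\to0$, we have
$g=t_T+c_T+o(1)$ on the segment $\xi=t_T$, and $g=t_T+c_{T'}+o(1)$ on the
segment $\xi=-t_T$. By the claim and the Cauchy--Schwarz inequality,
\begin{align*}
\iint_{|\xi|<t_T}g_\xi^2\,d\xi\,d\eta
&\ge\pi\alpha_T\frac{(2t_T+c_T+c_{T'}+o(1))^2}{2t_T}\\
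&\ge 2\pi\alpha_T(t_T+c_T+c_{T'})+o(1)\,.
\end{align*}
The truncated kites $|\xi|<t_T$ stay at distance at least
$\varepsilon(1+o(1))$ from the poles. The Dirichlet integral of $g$ over
$\{z\in B_k:g(z)<t\}$ equals $2\pi b_kt$. Hence the Dirichlet integral of $g$
over the union of the truncated kites is at most
$$
\sum_k2\pi b_k\log\frac{R_k}\varepsilon+o(1)=\sum_T\pi\alpha_T(t_T+c_T)+o(1)\,.
$$
Summing the lower estimates over the kites and letting $\varepsilon\to0$, we get
\begin{equation}\label{deficit}
\sum_T\pi\alpha_Tc_T+\sum_{\rm kites}\iint g_\eta^2\,d\xi\,d\eta\le0\,,
\end{equation}
which contains (\ref{comp}).

Next we compute $R_T$. Let $\alpha<1$, and put
$$
\lambda=\frac{1-\alpha-\beta-\gamma}2=\tau-\theta\,,\qquad
\mu=\frac{1-\alpha-\beta+\gamma}2\in(0,1-\alpha)\,.
$$
Suppose first that $\kappa=\pm1$. We place $T$ in the $w$-plane with the metric
$2|dw|/(1+\kappa|w|^2)$, with the apex at the origin. By Schwarz's theorem
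\cite[Ch.~V]{n}, for some constant $C$ the function
$$
w(t)=C\,t^\alpha\,\frac{F(\lambda+\alpha,\mu+\alpha;1+\alpha;t)}{F(\lambda,\mu;1-\alpha;t)}
$$
maps the upper half-plane onto $T$ or onto its mirror image. Here $F$ is the
hypergeometric function, and $0,1,\infty$ correspond to the angles
$\pi\alpha,\pi\beta,\pi\gamma$. Gauss' formula for $F$ at $t=1$ and the
half-side formula of spherical or hyperbolic trigonometry give, respectively,
\begin{align*}
|w(1)|&=|C|\,\frac{\Gamma(1+\alpha)\Gamma(1-\alpha-\lambda)\Gamma(1-\alpha-\mu)}
{\Gamma(1-\alpha)\Gamma(1-\lambda)\Gamma(1-\mu)}\,,\\
|w(1)|^2&=\frac{|\sin\pi\lambda|\,\sin\pi\mu}{\sin\pi(\alpha+\lambda)\,\sin\pi(\alpha+\mu)}\,.
\end{align*}
As a function of $t$, the quantity $\xi/\alpha$ is the Green function of
$\mathbb C\setminus[1,\infty)$ with pole at $0$, that is, $\log(4/|t|)+o(1)$.
Hence $R_T=2\cdot4^\alpha|C|$. Using the reflection formula for $\Gamma$ and
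the equality $4|\lambda|=2S/\pi$, we find
\begin{equation}\label{RT}
R_T^2=16^\alpha\,\frac{2S}\pi\,\frac{\Gamma(1-\alpha)^2}{\Gamma(1+\alpha)^2}\,
\frac{\Gamma(1-\lambda)\Gamma(\alpha+\lambda)}{\Gamma(1+\lambda)\Gamma(1-\alpha-\lambda)}\,
\frac{\Gamma(1-\mu)\Gamma(\alpha+\mu)}{\Gamma(\mu)\Gamma(1-\alpha-\mu)}\,.
\end{equation}
For $\kappa=0$ the map is $C\int_0^tu^{\alpha-1}(1-u)^{\beta-1}du$. Therefore
$$
R_T=\frac{4^\alpha|C|}\alpha\,,\qquad
S=\frac\pi2\,|C|^2\,\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma)}
{\Gamma(1-\alpha)\Gamma(1-\beta)\Gamma(1-\gamma)}\,,
$$
and (\ref{RT}) holds again, with $\lambda=0$ and $\mu=\gamma$.

The last fraction in (\ref{RT}) is invariant under $\mu\mapsto1-\alpha-\mu$.
Its logarithm is strictly concave in $\mu$, because $(\log\Gamma)''$ decreases.
It is therefore largest when $\mu=(1-\alpha)/2$, that is, when $\beta=\gamma$.
Put
$$
\Lambda(t)=\log\frac{\Gamma(1+t)}{\Gamma(1-t)}\,,\qquad
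D(\theta,\tau)=2\Lambda(\theta)-\Lambda(\theta+\tau)-\Lambda(\theta-\tau)\,,
$$
so that $H(\theta)=e^{-D(\theta,1/6)}$. The duplication formula now yields
\begin{equation}\label{iso}
\log R_T^2\le L-D(\theta,\tau)\,,\qquad L=\log\frac{2S}{\pi(\theta+\tau)}\,,
\end{equation}
with equality if and only if $\beta=\gamma$. The case $\alpha=1$ occurs only on
the sphere. Then $T$ is a lune of angle $\pi\beta=\pi\gamma$, and by the
normalization its apex is the midpoint of one of its sides. Here $R_T=4\beta$,
$S=2\pi\beta$ and $\tau=1/2-\beta$, so (\ref{iso}) holds with equality.

It remains to average (\ref{iso}). We write
$\langle f\rangle=b^{-1}\sum_T\theta_Tf_T$ and put
$$
\theta_0=\frac b{6(n-\chi)}\,,\qquad s_0=\frac1{6\theta_0}\,,\qquad
L_0=\log\frac{2|X|}{\pi(b+n-\chi)}\,.
$$
By (\ref{comp}) and (\ref{iso}), the inequality (\ref{main}) will follow from
\begin{equation}\label{aim}
\langle L\rangle-\langle D\rangle\le L_0-D(\theta_0,1/6)\,.
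\end{equation}
We introduce the variables $x=\tau/(s_0\theta)\ge0$ and $y=\theta_0/\theta$.
By (\ref{sums}),
$$
\langle x\rangle=1,\qquad\langle y\rangle\le1\,.
$$
The function $\Lambda$ is odd and analytic for $|t|<1$, and its Taylor
coefficients of orders $3,5,7,\dots$ are negative. Hence
$$
D(\theta,\tau)=\sum c_{mj}\,\theta^m\tau^j=\sum d_{mj}\,x^jy^{-m-j},\qquad
d_{mj}=c_{mj}\,\theta_0^m\,6^{-j},
$$
where $m=1,3,\dots$, $j=2,4,\dots$, and all $c_{mj}$ are positive. Put
$p=j/(m+j+1)$. The weighted arithmetic-geometric mean inequality gives
$x^jy^{-m-j}\ge(m+j+1)x^p-(m+j)y$, and so
\begin{equation}\label{meanD}
\langle D\rangle\ge D(\theta_0,1/6)-\delta\,,\qquad
\delta=\sum d_{mj}(m+j+1)\langle1-x^p\rangle\,.
\end{equation}
If $x\equiv1$, then $\delta=0$, and equality in (\ref{meanD}) requires
$y\equiv1$. We now show that $\langle L\rangle\le L_0-\delta$ in each of the
three geometries.

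Let $\kappa=0$. Then $x\equiv1$ and $L=\log(S/(\pi\theta))$. Jensen's inequality
gives $\langle L\rangle\le\log(|X|/(\pi b))=L_0$, with equality only if $S/\theta$
is the same for all triangles.

Let $\kappa=1$. Then $\theta_0\le1/3$ and $s_0\ge1/2$, since $n\ge4$. With
$s=s_0x\in[0,1)$ we have
$$
L=\log\frac{4(1-s)}{1+s}=\log4-2s-\frac23s^3-\frac25s^5-\cdots,
$$
and $L_0$ is the value of this function at $s_0$. Put $v=\langle(x-1)^2\rangle$.
Then $\langle x^3\rangle=1+\langle(x-1)^2(x+2)\rangle\ge1+2v$. Applying Jensen's
inequality to the other terms of the series, we obtain
$$
\langle L\rangle\le L_0-\frac43s_0^3v\le L_0-\frac v6\,.
$$
On the other hand, the convexity of $x^{p-1}$ gives $x^p\ge x-(1-p)x(x-1)$, so
that $\langle1-x^p\rangle\le(1-p)v$. Consequently
$$
\delta\le v\sum(m+1)d_{mj}\le Kv\,,\qquad
K=D(\tfrac13,\tfrac16)+\tfrac13D_\theta(\tfrac13,\tfrac16)\,.
$$
By the duplication formula, $D(\frac13,\frac16)=\frac53\log2-\log3$. By Gauss'
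values of the digamma function, the difference $\Lambda'(t)-\Lambda'(0)$ equals
$$
2-4\log2,\qquad3-3\log3,\qquad6-4\log2-3\log3
$$
at $t=\frac12,\frac13,\frac16$, respectively. Thus
$D_\theta(\frac13,\frac16)=8\log2-3\log3-2$, and
$$
K=\frac{13}3\log2-2\log3-\frac23=0.1397\ldots<\frac16\,.
$$
Hence $\langle L\rangle\le L_0-\delta$, strictly unless $x\equiv1$.

Let $\kappa=-1$. Then $\theta_0<1/6$. With $s=s_0x>1$ we have
$$
L=\log\frac{4(s-1)}{s+1}=\log4-\frac2s-\frac2{3s^3}-\cdots,
$$
and again $L_0$ is the value at $s_0$. This time put $v=\langle1/x\rangle-1\ge0$.
Jensen's inequality gives
$\langle L\rangle\le L_0-2v/s_0=L_0-12\theta_0v$. Since
$1-x^p\le p\log(1/x)\le p(1/x-1)$, we also have
$$
\delta\le v\sum j\,d_{mj}\le\theta_0v\,D_\tau(\tfrac16,\tfrac16)
=3(\log3-1)\,\theta_0v\,.
$$
Once more $\langle L\rangle\le L_0-\delta$, strictly unless $x\equiv1$. This
proves (\ref{aim}), and with it (\ref{main}).

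Suppose now that (\ref{main}) is an equality. If $\kappa=1$, the normalization
made at the beginning then holds automatically. By the above, all the triangles
$T$ are congruent and isosceles, with $\theta=\theta_0$ and $\tau=1/6$. Their
base angles equal $\pi/3$, so three edges meet at every vertex of $E$. Cut each
$T$ along its altitude. The six right triangles around a vertex of $E$ form an
equilateral triangle with vertices at poles. We obtain a decomposition of $X$
into congruent equilateral triangles, and $E$ is its dual graph.

Further, equality in (\ref{comp}) and the inequality (\ref{deficit}) show that
$g_\eta=0$ in every kite. Since $g$ is harmonic where it is positive, it follows
that $g=\xi+c_T$ for $\xi>-c_T$, and $g=c_{T'}-\xi$ for $\xi<c_{T'}$. In
particular $c_T+c_{T'}\le0$. As $\sum c_T=0$, we have $c_T+c_{T'}=0$ for every
kite. But all $R_T$ are equal, so $c_T$ depends only on the apex of $T$. The
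three kites at a vertex of $E$ then show that all $c_T$ vanish. Thus $g=|\xi|$
in every kite, and the $B_k$ are the components of $X\setminus E$.

Conversely, for the configuration described in the theorem, the domains $B_k$
split into $6(n-\chi)$ congruent isosceles triangles with $\theta=\theta_0$ and
$\tau=1/6$. By the reflection principle, the functions $\xi$ on the triangles
of $B_k$ together form $b_kG_k$. Hence $R_k=R_T$ for all $k$, and the equality
case of (\ref{iso}) gives equality in (\ref{main}). \qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{th2}}

We begin with the corollary. The domain $\Omega$ contains $n$ disjoint regular
hexagons of equal area $(1+o(1))|\Omega|/n$, which gives the lower estimate for
$M_n$. For the upper one, take an open square $Q\supset\overline\Omega$. The
set $Q\setminus\overline\Omega$ contains $m$ disjoint regular hexagons of area
$|\Omega|/n$, where $n+m=(1+o(1))\,n|Q|/|\Omega|$. We add them to the domains
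$B_k$ and apply (\ref{torus}) on the torus obtained from $Q$. This gives
$$
M_n^{2n}\Bigl(\frac{h|\Omega|}{\pi n}\Bigr)^m\le
\Bigl(\frac{h|Q|}{\pi(n+m)}\Bigr)^{n+m}
=\Bigl(\frac{h|\Omega|}{\pi n}\Bigr)^{n+m}e^{o(n)},
$$
and Corollary \ref{cor} follows.

We turn to (\ref{upper}). Replacing $B_k$ by $\{G_k>\varepsilon\}$ and applying
a M\"obius transformation, we may assume that the $B_k$ are bounded domains
with analytic boundaries and disjoint closures. Put $r_k=r(B_k,a_k)$,
$q=1-2/n$, and
$$
P=\sum_k\log r_k\,,\qquad\Delta=\sum_{k\ne l}\log|a_k-a_l|\,,
$$
where the second sum is over ordered pairs. Thus $\log J=P-\Delta/(n-1)$.

Let $X$ be the Riemann sphere with the metric $\prod_k|z-a_k|^{-2/n}|dz|$. This
metric is flat and regular at infinity, and it has total angle $2\pi q$ at each
pole. So $b=n-2=n-\chi$. From the definition of $R_k$,
$$
R_k=\frac{r_k^q}q\prod_{l\ne k}|a_k-a_l|^{-2/n}\,,
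$$
and Theorem \ref{th1} gives
\begin{equation}\label{cone}
\frac2n\Bigl(qP-\frac2n\Delta\Bigr)\le\log\frac{qh|X|}{\pi n}\,,\qquad
|X|=\int_{\mathbb C}\prod_k|z-a_k|^{-4/n}\,dA\,.
\end{equation}

We estimate $|X|$ by sweeping the poles onto the boundaries of the domains. Let
$\omega_k$ be the harmonic measure of $B_k$ at $a_k$, and put
$\sigma=\frac1n\sum\omega_k$. Denote the logarithmic potential and energy of
$\sigma$ by
$$
U(z)=\int\log\frac1{|z-w|}\,d\sigma(w)\,,\qquad I(\sigma)=\int U\,d\sigma\,.
$$
The potential of $\omega_k$ is $-\log|z-a_k|-G_k(z)$. Its integral with respect
to $\omega_l$ equals $-\log|a_k-a_l|$ if $l\ne k$, and $-\log r_k$ if $l=k$.
Therefore
\begin{equation}\label{energy}
I(\sigma)=-\frac{P+\Delta}{n^2}\,,\qquad
|X|=\int_{\mathbb C}\exp\Bigl(4U+\frac4n\sum_kG_k\Bigr)dA\,.
\end{equation}
Let $\varphi_k$ map the unit disk conformally onto $B_k$, with
$\varphi_k(0)=a_k$. Since $U$ is harmonic in $B_k$, the function
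$e^{4U\circ\varphi_k}|\varphi_k'|^2$ is subharmonic, and its means over the
circles $|w|=\rho$ do not decrease with $\rho$. The factor
$\exp(\frac4nG_k\circ\varphi_k)=|w|^{-4/n}$ decreases with $\rho$, and its mean
value over the disk is $1/q$. By Chebyshev's integral inequality,
$$
\int_{B_k}e^{4U+4G_k/n}\,dA\le\frac1q\int_{B_k}e^{4U}dA\,.
$$
Hence
\begin{equation}\label{area}
q|X|\le\int_{\mathbb C}e^{4U}dA\,.
\end{equation}

Let $d\sigma_0=\pi^{-1}(1+|z|^2)^{-2}dA$ be the normalized spherical area.
Onofri's inequality \cite{o} states that
$$
\log\int e^u\,d\sigma_0\le\int u\,d\sigma_0+\frac1{16\pi}\int_{\mathbb C}|\nabla u|^2dA
$$
for every function $u$ of the Sobolev class $W^{1,2}$ on the sphere. The
potential of $\sigma_0$ is $U_0=-\frac12\log(1+|z|^2)$, and $I(\sigma_0)=-1/2$.
We take $u=4(U-U_0)$. Then $\int|\nabla u|^2dA=32\pi I(\sigma-\sigma_0)$, so the
right-hand side equals $2I(\sigma)-2I(\sigma_0)$, and
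$$
\int_{\mathbb C}e^{4U}dA\le\pi e^{2I(\sigma)+1}.
$$
Combining this with (\ref{cone}), (\ref{energy}) and (\ref{area}), we obtain
$$
\frac2n\Bigl(qP-\frac2n\Delta\Bigr)+\frac2{n^2}(P+\Delta)\le\log\frac{eh}n\,.
$$
The left-hand side equals $2(n-1)n^{-2}\log J$, and (\ref{upper}) is proved.
Since $eh<3$, it implies that $\log J_n\le\frac n2\log(eh/n)$.

To estimate $J_n$ from below we work on the unit sphere. By stereographic
projection,
$$
J=\prod_kR_k\prod_{k<l}d_{kl}^{-2/(n-1)},
$$
where $R_k$ now refers to the round metric and $d_{kl}$ is the chordal distance
between $a_k$ and $a_l$. For any $n$ points of the sphere (see \cite{rsz}),
\begin{equation}\label{dist}
\sum_{k<l}\log d_{kl}\le\frac{n^2}4\log\frac4e+O(n\log n)\,.
\end{equation}
Projecting a square grid radially from an inscribed cube, we divide the sphere
into $O(n^{1/3})$ geodesic quadrilaterals of perimeter $O(n^{-1/6})$. We map
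each of them stereographically into the tangent plane at one of its points.
This changes lengths by a factor $1+O(n^{-1/3})$. Now tile each tangent plane
by regular hexagons of area $4\pi(1-Cn^{-1/3})/n$. The hexagons meeting the
boundaries of the projected quadrilaterals have total area
$O(n^{1/3}\cdot n^{-1/6}\cdot n^{-1/2})=O(n^{-1/3})$. Hence, if the constant $C$
is large enough, then for all large $n$ at least $n$ hexagons lie inside the
projected quadrilaterals. We take the preimages of $n$ of them as the domains
$B_k$, and the preimages of their centres as the poles. Then
$$
R_k^2\ge\frac{4h}n\bigl(1-O(n^{-1/3})\bigr),\qquad k=1,\dots,n\,.
$$
Together with (\ref{dist}) this gives
$$
\log J_n\ge\frac n2\log\frac{4h}n-\frac n2\log\frac4e-O(n^{2/3})
=\frac n2\log\frac{eh}n-O(n^{2/3})\,,
$$
which completes the proof of (\ref{asym}). \qed

\end{document}
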